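\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\n}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Hyperbolic NLS on tori with closed null geodesics]
{Global regularity for the cubic hyperbolic NLS on tori with closed null geodesics}
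\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a flat two-torus with closed null geodesics, the cubic hyperbolic
Schr\"odinger equation exhibits norm inflation in $H^s$ for $0<s\le\frac12$.
We prove that it is nevertheless globally well-posed for small mass in the
whole remaining range $s>\frac12$, provided the slope of the second null
direction lies in an explicit residual set of full measure. For every slope,
including that of the square torus, we bound the lifespan from below in terms
of the regularity along a single null direction.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Hyperbolic NLS on sheared tori}
Consider the cubic hyperbolic Schr\"odinger equation on a flat two-torus, and
suppose that its symbol vanishes at a nonzero point of the frequency lattice.
Take a primitive null vector as the first element of a basis of this lattice,
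and rescale time and amplitude. The equation becomes
\begin{equation}\label{eq:NLS}
\begin{cases}
i\partial_tu+\partial_y(\partial_x+\beta\partial_y)u=\mu|u|^2u,\\
u(0)=u_0,
\end{cases}
\qquad (x,y)\in\T^2=(\R/2\pi\Z)^2,
\end{equation}
with $\beta\in\R$ and $\mu\in\{\pm1\}$. The circles $\{x=\mathrm{const}\}$ are
closed null geodesics, and the second null direction has slope $\beta$. The
standard square torus corresponds to $\beta=\frac12$. For every $\beta$ there
are solutions that do not disperse at all:
\begin{equation}\label{eq:null}
u(t,x,y)=\phi(x)e^{-i\mu t|\phi(x)|^2}.
\end{equation}

\begin{definition}[Admissible slopes]
Write $\n{\cdot}_\Z$ for the distance to $\Z$. For dyadic $N\ge2$, set
\[
T_N=T_N(\beta)=\min\Big\{\frac1{\log_2N},\ \min_{q\in\mathbb N}\Big(q\n{q\beta}_\Z+\frac qN\Big)\Big\}.
\]
We call $\beta$ \emph{admissible} if $\sum_{N\ \mathrm{dyadic}}T_N=\infty$.
\end{definition}

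Badly approximable numbers, such as quadratic irrationals, are admissible.
Admissible numbers form a residual set of full measure
(Lemma~\ref{lem:adm}). Rational numbers are not admissible.

\subsection{Background and motivation}
The periodic Strichartz theory goes back to Bourgain \cite{Bo}, and
decoupling \cite{BD} gives the elliptic $L^4$ estimate with loss $N^\ve$ on
all flat two-tori. Herr and Kwak \cite{HK1} proved a lossless estimate on the
square torus on intervals of length $1/\log N$. These lengths have a divergent
dyadic sum, and so mass conservation alone globalizes solutions of small mass.
Large elliptic data are treated in \cite{HK2}.

The hyperbolic energy is indefinite, which leaves the mass as the only known
coercive conserved quantity; see the survey \cite{SaW}. Liang, Shen and Wang
\cite{LSW} carried the argument of \cite{HK1} over to integral diagonal symbols
\emph{without} lattice null vectors, and obtained small-mass global
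well-posedness in $H^s$, $s>0$. On $\R\times\T$ with the standard hyperbolic
operator, where no null geodesic is closed, Deng, Fan and Zhao \cite{DFZ}
obtained small-data global well-posedness in $L^2$.

Closed null geodesics change the situation. On the square torus, Wang
\cite{Wa} proved local well-posedness for $s>\frac12$, and Shen and Wang
\cite{ShW} derived norm inflation for $0<s\le\frac12$ from \eqref{eq:null}.
The lossless $L^4$ estimate holds only for time $1/N$ \cite{LSW}. These lengths
are summable, so the iteration of \cite{HK1} stops at a finite time. This
leaves the question of whether smooth solutions persist on such a torus. To our
knowledge no global result was available on any of them, even for arbitrarily
small smooth data.

\subsection{Main results}
\subsubsection{Global regularity and lifespan}
\begin{theorem}[Small-mass global well-posedness]\label{thm:gwp}
There is an absolute constant $\ve_0>0$ with the following property. Let
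$\beta$ be admissible and $s>\frac12$. For every $u_0\in H^s(\T^2)$ with
$\n{u_0}_{L^2}\le\ve_0$, equation \eqref{eq:NLS} has a unique solution
\[
u\in C(\R;H^s(\T^2))\cap L^2_{\mathrm{loc}}(\R;L^\infty(\T^2)).
\]
It conserves mass, and it is smooth if $u_0$ is. On each bounded time interval,
the solution map is Lipschitz on $H^s$-bounded sets of such data.
\end{theorem}

The range of $s$ is optimal. The solutions \eqref{eq:null} do not depend on
$\beta$, so the proof in \cite{ShW} gives norm inflation for \eqref{eq:NLS}
when $0<s\le\frac12$. Theorem~\ref{thm:gwp} is a consequence of the next
result, which holds for all slopes.

\begin{theorem}[Lifespan from one null direction]\label{thm:life}
Let $\beta\in\R$, $\frac12<\sigma<1$ and $u_0\in H^s(\T^2)$ with $s\ge\sigma$.
Suppose that, for some dyadic $N_0\ge2$,
\begin{equation}\label{eq:data}
\n{u_0}_{L^2}\le\ve_0,\qquad \n{|D_y|^\sigma u_0}_{L^2}\le\ve_0N_0^\sigma .
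\end{equation}
Then the $H^s$ solution exists for
\[
|t|<\mathcal T:=\frac{(\sigma-\frac12)^2}{64}\sum_{N\ge N_0\ \mathrm{dyadic}}T_N .
\]
On compact subintervals of $(-\mathcal T,\mathcal T)$, the solutions are bounded
in $H^s$, uniformly over $H^s$-bounded sets of data satisfying \eqref{eq:data}.
\end{theorem}

The time $\mathcal T$ does not depend on the size of any $x$-derivative. The
same is true of the underlying linear estimate. Let $S_\beta(t)$ be the linear
propagator of \eqref{eq:NLS}.

\begin{theorem}[Short-time $L^4$ estimate]\label{thm:str}
Let $\phi=\sum_n\phi_n(x)e^{iny}$, where $n$ ranges over $N$ consecutive
integers, and let $|I|\le T_N$. Then, with $C$ absolute,
\[
\n{S_\beta(t)\phi}_{L^4(I\times\T^2)}^4\le C\n\phi_{L^2}^4+|I|\sum_n\n{\phi_n}_{L^4(\T)}^4 .
\]
\end{theorem}

\subsubsection{Domain sensitivity and the square torus}
The two dense classes of tori in \cite{LSW} display small-mass global
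well-posedness and norm inflation respectively. By Theorem~\ref{thm:gwp}, both
behaviors occur on the same torus, separated exactly by $s=\frac12$. Such tori
are dense among all flat two-tori: move one null slope to a nearby rational,
and then move the other to make $\beta$ admissible.

\begin{corollary}[Blow-up criterion on the square torus]
Let $\frac12<\sigma<1$, and let $u$ be an $H^\sigma$ solution of
$i\partial_tu+(\partial_1^2-\partial_2^2)u=\mu|u|^2u$ on $\T^2$ with
$\n u_{L^2}\le\ve_0$. If its maximal time $T^*$ is finite, then for
\emph{both} signs
\[
\liminf_{t\uparrow T^*}\,(T^*-t)^\sigma\n{|D_1\pm D_2|^\sigma u(t)}_{L^2}>0 .
\]
\end{corollary}
\begin{proof}
With $m=k_2$ and $n=k_1-k_2$ we have $k_1^2-k_2^2=2n(m+\frac12n)$. Rescale, apply
Theorem~\ref{thm:life} at time $t$ with the least possible $N_0$, and use
$T_{N_0}\ge1/N_0$. A reflection gives the other sign.
\end{proof}

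\begin{remark}
We do not prove global regularity for rational $\beta$, where both null
foliations are closed. In particular the square torus remains open, and so does
the case of large mass.
\end{remark}

\subsubsection{Comparison with earlier methods}
We propagate regularity in $y$ first, with no control of the frequency in $x$.
The self-interaction of a $y$-Fourier mode is not perturbative, but it preserves
the modulus along characteristics. Where the mode stays below $1$, this
interaction is harmless. The remaining region has small total measure. There we
discard the phase completely, and the small measure compensates for the lost
oscillation. The amplitude and the regularity in $x$ are then recovered from
linear inequalities.

The scheme of iteration is that of \cite{HK1}. Estimates along characteristics
that ignore a real potential are familiar from the one-dimensional Dirac
equation \cite{Ca}. The last step is a form of Kato smoothing \cite{Ka}.

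For irrational $\beta$ the resonances are only approximate, and the exact
counting of \cite{HK1,LSW} does not apply. For elliptic symbols, Wang and Xiong
\cite{WX} handled this by comparing the count with its localizations, weighted
by inverse mass. A sharp entropy bound for Euclidean rectangles is given in
\cite[Theorem 2.3]{Dec}. Our Gaussian localization is inspired by these two
arguments and is related to heat-flow monotonicity \cite{BBCH}. Since hyperbolic
resonances are not Euclidean rectangles, we use a different Gaussian for each
side direction, and shrink its two axes in turn.

\subsection{Organization of the paper}
Section~\ref{sec:pre} fixes notation and recalls the local theory.
Section~\ref{sec:str} proves Theorem~\ref{thm:str}, and Section~\ref{sec:gwp}
proves Theorems~\ref{thm:gwp} and~\ref{thm:life}. A pointwise bound for the
Gaussian weights is deferred to Appendix~\ref{app}.

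\section{Preliminaries}\label{sec:pre}
\subsection{Rows and profiles}
The circle carries normalized measure, and $\Z\times\T$ carries its product with
counting measure. For $G=(G_n(x))$, we write $\n G$ for the norm in
$L^2(\Z\times\T)$. Implicit constants are absolute unless indicated.

The \emph{rows} of $u$ are its Fourier coefficients $u_n(t,x)$ in $y$, and
$\Pi u=u-\int u\,dy$. The \emph{profile} $f$ of $u$ is defined by
\[
u=\U f:=\sum_ne^{i(ny-\beta n^2t)}f_n(t,x-nt).
\]
Linear solutions are those with $f$ independent of $t$. For $h\in L^2(\T)$ and
an integer $j\ne0$, counting periods gives
\begin{equation}\label{eq:cross}
\int_I|h(x+jt)|^2\,dt\le\Big(|I|+\frac{2\pi}{|j|}\Big)\n h_{L^2}^2 .
\end{equation}
Hence, if $|I|\le1$ and the profiles of $u,u'$ are bounded by $G_n(x),G_n'(x)$,
\begin{equation}\label{eq:trans}
\sum_{n\ne n'}\int_I\int_\T|u_n|^2|u'_{n'}|^2\,dx\,dt\lesssim\n G^2\n{G'}^2 .
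\end{equation}

\subsection{Local theory}\label{sec:local}
At frequency $N$, the kernel of $S_\beta(t)$ is $O_\beta(|t|^{-1})$ for
$|t|\le c_\beta/N$. This follows from Poisson summation and stationary phase,
which use only that the symbol is nondegenerate; see
\cite[Section 3.2.2]{LSW} and \cite{MT}. As in \cite{BGT}, $TT^*$ and Bernstein's
inequality then give
\[
\n{S_\beta(t)\phi}_{L^p([0,1];L^\infty)}\lesssim_{\beta,p,\sigma}\n\phi_{H^\sigma},
\qquad p>2,\quad \sigma>1-\tfrac1p .
\]
Together with $\n{|u|^2u}_{H^s}\lesssim_s\n u_{L^\infty}^2\n u_{H^s}$, a
contraction in $CH^\sigma\cap L^pL^\infty$ yields the following standard facts
for $\sigma>\frac12$. The equation is locally well-posed in $H^\sigma$, with
Lipschitz dependence, for a time depending only on $\beta,\sigma$ and
$\n{u_0}_{H^\sigma}$. Every higher Sobolev norm persists for the same time, with
uniform bounds. Mass is conserved. Uniqueness in $CH^\sigma\cap L^2L^\infty$
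follows from Gronwall's inequality in $L^2$.

\subsection{The time scales}
For dyadic $M\ge N\ge2$, the definition gives
\begin{equation}\label{eq:T}
N^{-1}\le T_N\le1,\qquad \frac NM\,T_N\le T_M\le T_N .
\end{equation}

\begin{lemma}\label{lem:adm}
The admissible numbers form a $G_\delta$ set of full measure.
\end{lemma}
\begin{proof}
Each $T_N$ is continuous in $\beta$, so the set is $G_\delta$. For $0<\ve<1$,
\[
|\{\beta\in[0,1]:T_{2^j}<\ve/j\}|\le\sum_{q<2^j}\frac{2\ve}{jq}\le2\ve .
\]
Suppose that $\sum_jT_{2^j}$ is bounded on a set $E\subset[0,1]$ of positive
measure. Taking $\ve=|E|/4$ gives $\int_ET_{2^j}\,d\beta\ge|E|^2/(8j)$ for every
$j$, a contradiction. Finally, $T_N$ is $1$-periodic in $\beta$.
\end{proof}

\subsection{Resonance notation}
Identify the frequency $(m,n)$ with the point $(m+\beta n,n)$. These points form
a lattice $\Gamma_\beta\subset\R^2$ of covolume one, on which the symbol is
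$\xi_1\xi_2$. We use the terms \emph{row} and \emph{column} for horizontal and
vertical lines. The parallelogram $Q=(\xi,\xi+k,\xi+k+l,\xi+l)$ has modulation
\[
B(k,l)=k_1l_2+k_2l_1 .
\]
For a finitely supported $a\ge0$ on a lattice, let $a(Q)$ be the product of its
values at the four vertices, and set
\[
F_a(k,l)=\sum_\xi a(Q),\qquad R_a(h)=\sum_\xi a(\xi)^2a(\xi+h)^2 .
\]
Then $F_a$ is symmetric, $\sum_hR_a(h)=\n a_2^4$, and Cauchy--Schwarz gives
\begin{equation}\label{eq:charge}
F_a(k,l)\le R_a(k),\qquad F_a(k,l)\le R_a(k+l)+R_a(k-l).
\end{equation}
We also use $\kappa(s)=(1-|s|)_+=\int e^{ist}\check\kappa(t)\,dt$, where
$\check\kappa\ge0$ and $\check\kappa\gtrsim1$ on $[-1,1]$.

\section{Strichartz estimates}\label{sec:str}
\subsection{Counting input for the Strichartz estimates}
Let $\Gamma$ be any lattice of covolume one and let $H\ge1$. We call a finite
set $\Sigma\subset\Gamma$ \emph{$H$-nondegenerate} if, whenever $p\in\Gamma$ is
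primitive and $0<|p_1p_2|<1/H$, no two points of $\Sigma$ differ by $jp$ with
$|j|>H$. This property, the form $B$ and the covolume are all preserved by the
boosts $\xi\mapsto(\rho^{-1}\xi_1,\rho\xi_2)$.

\subsubsection{Lattice points in strips}
\begin{lemma}\label{lem:strip}
Let $\cK$ be a compact convex set, symmetric about $0$, of area at most $4H$.
Then $\cK$ contains $O(H)$ primitive vectors. Suppose moreover that
$\#(\cK\cap\Gamma)>10H$, and that $|B(k,\cdot)|\le H$ on $\cK$ for some
$k\in\Gamma$. Then $\cK\cap\Gamma=\{jp:|j|\le K\}$ for a primitive $p$, and
\begin{equation}\label{eq:slope}
|B(k,p)|\le\tfrac14,\qquad \tfrac12|k_1p_2|\le|k_2p_1|\le2|k_1p_2| .
\end{equation}
\end{lemma}
\begin{proof}
If $\cK\cap\Gamma$ is not collinear, it has at most $8H+2\le10H$ points by
Pick's theorem. Otherwise it has the stated form. In that case $2K+1>10H$
implies $|B(k,p)|\le H/K\le\frac14$. The number $k_1p_2-k_2p_1$ is an integer.
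If it is zero, the last inequalities are clear. If not, $|k_1p_2|$ and
$|k_2p_1|$ have sum at least $1$ and differ by at most $\frac14$.
\end{proof}

Let $p^*$ be a shortest nonzero vector of $\Gamma$, and put
\[
r_*=H^{3/2}+H/|p^*|,\qquad \cK(k)=\{l:|l|\le|k|,\ |B(k,l)|\le H\}.
\]
For $k\ne0$, the set $\cK(k)$ lies in a strip of half-width $H/|k|$ and has area
at most $4H$. We call $k\ne0$ \emph{oblique} if $\frac14\le|k_1/k_2|\le4$.

\begin{lemma}[Small parallelograms]\label{lem:small}
Let $b\ge0$ have $H$-nondegenerate support and let $\varrho\ge1$. The sum of
$F_b(k,l)$ over the pairs with $|B(k,l)|\le H$, $|k|,|l|\le\varrho r_*$, and at
least one of $k,l$ oblique, is $O(\varrho H\n b_2^4)$.
\end{lemma}
\begin{proof}
By symmetry assume $l\in\cK(k)$. The vectors $k$ with
$\#(\cK(k)\cap\Gamma)\le100\varrho H$ are handled by the first bound in
\eqref{eq:charge}. For the others, Lemma~\ref{lem:strip} gives $l=jp$ and
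$K\ge40\varrho H$. Hence
\[
|p|\le\tfrac1{40}\big(H^{1/2}+1/|p^*|\big).
\]
Since $k$ or $l$ is oblique, \eqref{eq:slope} gives $|p_1p_2|\gtrsim|p|^2$.

Fix $p$ and use the second bound in \eqref{eq:charge}. If $h=k\pm jp$ is given,
then $|B(h,p)\mp2jp_1p_2|\le\frac14$, which leaves $O(1+1/|p_1p_2|)$ values of
$j$. For $p=\pm p^*$, nondegeneracy shows that only $O(H)$ values of $j$
contribute. For any other $p$ we have $|p||p^*|\ge1$, and therefore
$1\le|p|\le H^{1/2}$. There are $O(H)$ such vectors, each with $O(1)$ values of
$j$.
\end{proof}

Set $\vartheta(k,l)=|B(k,l)|/(|k||l|)$ if $k,l\ne0$, and $\vartheta(k,l)=1$
otherwise.

\begin{lemma}[Large parallelograms]\label{lem:large}
For every $b\ge0$, the sum of $\vartheta(k,l)F_b(k,l)$ over the pairs with
$|B(k,l)|\le H$ and $\max(|k|,|l|)\ge r_*$ is $O(\n b_2^4)$.
\end{lemma}
\begin{proof}
By symmetry and \eqref{eq:charge}, it suffices to show that
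$\sum_{l\in\cK(k)\cap\Gamma}\vartheta(k,l)\lesssim1$ when $|k|\ge r_*$. The
positive multiples of a primitive $p$ all have the same value of $\vartheta$,
and together they contribute at most $H/(|k||p|)$. Independent
$p,p'\in\cK(k)\cap\Gamma$ satisfy $1\le|\det(p,p')|\le(|p|+|p'|)H/|k|$. So all
primitive vectors but one pair $\pm p$ have $|p|\ge|k|/(2H)$. There are $O(H)$
of them, and the sum is $O(1+H/(|k||p^*|)+H^3/|k|^2)=O(1)$.
\end{proof}

\subsubsection{Gaussian localization}
\begin{proposition}\label{prop:local}
Let $a\ge0$ have $H$-nondegenerate support contained in a disc of radius $R$.
Then
\[
\sum_{\frac12\le|k_1/k_2|\le2}\ \sum_l\kappa\Big(\frac{B(k,l)}H\Big)F_a(k,l)
\lesssim\big(H+\log_+(R/r_*)\big)\n a_2^4 .
\]
\end{proposition}
\begin{proof}
Normalize so that $\nu=\sum_\xi a(\xi)^2\delta_\xi$ is a probability measure.
For $\theta\in\R/\pi\Z$, let $e=(\cos\theta,\sin\theta)$ and
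$e'=(-\cos\theta,\sin\theta)$. Fix a smooth $0\le\chi(\theta)\le1$ that equals
$1$ when $\frac12\le|\cot\theta|\le2$ and vanishes unless $e$ is oblique. On its
support, $e$ and $e'$ are uniformly transversal. Given $r,r'>0$, let $g$ be the
probability density on $\R^2$ proportional to $e^{-P/2}$, where
\[
P(\alpha e+\alpha'e')=(\alpha/r)^2+(\alpha'/r')^2 .
\]
For a parallelogram $Q$ with sides $k,l$ and center $c_Q$, define
\begin{equation}\label{eq:W}
W_{r,r'}(\theta,Q)=\chi(\theta)\int\frac{\prod_{\xi\in Q}g(z-\xi)^{1/2}}{\nu*g(z)}\,dz
=\chi(\theta)\,e^{-(P(k)+P(l))/4}\,\Psi ,
\end{equation}
where the product runs over the four vertices and
\[
\Psi=\int\frac{g(z-c_Q)^2}{\nu*g(z)}\,dz\ge1 .
\]
The last inequality is Cauchy--Schwarz.

\emph{Step 1: monotonicity.}
Increasing $r$ or $r'$ convolves $g$ with a probability measure $\gamma$. By
Cauchy--Schwarz, $|h*\gamma|^2/(D*\gamma)\le(|h|^2/D)*\gamma$ for $D>0$. Hence,
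for every finitely supported complex measure $\lambda$,
\begin{equation}\label{eq:mono}
\int\frac{|\lambda*g|^2}{\nu*g}\,dz\quad\text{is nonincreasing in $r$ and in $r'$.}
\end{equation}
In particular this holds for $\Psi$.

Let $\theta(k)$ be the direction of $k$, and let $\theta'(l)$ be the direction
of $(-l_1,l_2)$. When the vector is zero we set the corresponding $W$ equal to
zero. For $k,l\ne0$,
\begin{equation}\label{eq:angle}
|\sin(\theta(k)-\theta'(l))|=\vartheta(k,l).
\end{equation}
Summing over all parallelograms, define
\begin{align*}
\cA(r,r')&=\sum_Q\kappa(B(k,l)/H)\,a(Q)\,W_{r,r'}(\theta(k),Q),\\
\cB(r,r')&=\sum_Q\kappa(B(k,l)/H)\,a(Q)\,W_{r,r'}(\theta'(l),Q).
\end{align*}
Fix $k\ne0$ and $\theta=\theta(k)$. Then $P(k)=|k|^2/r^2$, so
\[
\big(g(z-\xi)g(z-\xi-k)\big)^{1/2}=e^{-|k|^2/8r^2}g(z-\xi-k/2).
\]
The contribution of $k$ to $\cA$ therefore equals
\[
\chi(\theta)e^{-|k|^2/4r^2}\int\check\kappa(t)\int\frac{|\lambda_t*g|^2}{\nu*g}\,dz\,dt,
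\qquad
\lambda_t=\sum_\xi e^{itB(k,\xi)/H}a(\xi)a(\xi+k)\delta_{\xi+k/2}.
\]
The prefactor does not involve $r'$. By \eqref{eq:mono}, $\cA$ is nonincreasing
in $r'$. Fixing $l$ instead, which is parallel to $e'$ when
$\theta=\theta'(l)$, shows that $\cB$ is nonincreasing in $r$.

Put $r_j=2^{J-j}r_*$ for $0\le j\le J$, where $J\ge0$ is least with $r_0\ge R$.
Let $\cD=\cA-\cB$. Using the two monotonicity statements in turn,
\begin{equation}\label{eq:chain}
\cA(r_0,r_0)\le\cA(r_*,r_*)+\sum_{j<J}\big[\cD(r_j,r_{j+1})-\cD(r_{j+1},r_{j+1})\big].
\end{equation}
By \eqref{eq:W} and $\Psi\ge1$, the sum in the proposition is
$O(\cA(r_0,r_0))$.

\emph{Step 2: summing the weights.}
Lemma~\ref{lem:weight} in Appendix~\ref{app} states the following. Let
$r/2\le r'\le r$. Suppose that $m(k,l)\ge0$ satisfies
$\sum_{|k|,|l|\le\varrho r}mF_b\le\varrho M\n b_2^4$ for all $\varrho\ge1$ and
all $b\ge0$ supported in $\supp a$. Then
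\begin{equation}\label{eq:env}
\sum_Qm(k,l)\,a(Q)\sup_\theta\big(W_{r,r'}+|\partial_\theta W_{r,r'}|\big)(\theta,Q)\lesssim M .
\end{equation}
Every nonzero term of $\cA$ or $\cB$ has an oblique side. So
Lemma~\ref{lem:small} and \eqref{eq:env} give
\begin{equation}\label{eq:final}
\cA(r_*,r_*)+\cB(r_*,r_*)\lesssim H .
\end{equation}

\emph{Step 3: the errors in \eqref{eq:chain}.}
Consider first the parallelograms with $\max(|k|,|l|)\ge r_*$. By
\eqref{eq:angle},
\[
|W(\theta(k),Q)-W(\theta'(l),Q)|\lesssim\vartheta(k,l)\sup_\theta(W+|\partial_\theta W|),
\]
and this also holds when a side vanishes. By Lemma~\ref{lem:large} and
\eqref{eq:env}, these parallelograms contribute $O(1)$ to each $\cD$, and
$O(J)$ in total.

Now fix $\theta$ and a parallelogram with $|k|,|l|<r_*$. Follow the sequence
$(r_0,r_0)$, $(r_0,r_1)$, $(r_1,r_1),\dots,(r_*,r_*)$. In \eqref{eq:W}, the factor
$\Psi$ increases along it, while the exponential decreases and stays between a
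positive absolute constant and $1$. The total variation of $W$ along the
sequence is thus $O(W_{r_*,r_*}(\theta,Q))$. Apply this with $\theta=\theta(k)$
and with $\theta=\theta'(l)$. By \eqref{eq:final}, these parallelograms
contribute $O(H)$ to the sum in \eqref{eq:chain}. Hence
$\cA(r_0,r_0)\lesssim H+J$.
\end{proof}

\subsubsection{The full counting argument}
\begin{proposition}\label{prop:count}
Let $a\ge0$ on $\Gamma_\beta$ have $H$-nondegenerate support contained in $N$
consecutive rows, and let $H\ge\log_2(2N)$. Then
\[
\sum\kappa(B(k,l)/H)F_a(k,l)\lesssim H\n a_2^4,
\]
where the sum omits the pairs with $k_1=l_1=0$ and the pairs with $k_2=l_2=0$.
\end{proposition}
\begin{proof}
By symmetry assume $|l_2|\le|k_2|$, so that $k_2\ne0$. The set
$\{l:|l_2|\le|k_2|,\ |B(k,l)|\le H\}$ has area $4H$. The vectors $k$ for which
it has at most $10H$ lattice points are handled by \eqref{eq:charge}. For the
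others, \eqref{eq:slope} gives $|l_1|\le2|k_1|$, and in particular $k_1\ne0$.

Fix powers of two $K_1>0$ and $1\le K_2\le N$, and consider the remaining pairs
with $K_i\le|k_i|<2K_i$. Tile the plane by rectangles of size
$K_1/4\times K_2/4$. Let $\tau_1,\tau_2,\tau_3,\tau_4$ be the tiles containing
$\xi,\xi+k,\xi+k+l,\xi+l$. Each of them determines the others up to $O(1)$
choices.

Apply the boost with $\rho=(K_1/K_2)^{1/2}$. Afterwards
$\frac12\le|k_1/k_2|\le2$, and the four tiles lie in a disc of radius
$R\lesssim\rho K_2$. The new lattice contains $(\rho^{-1},0)$, so
$r_*\ge\rho$ and $R/r_*\lesssim N$. Apply Proposition~\ref{prop:local} to
$\sum_ia\one_{\tau_i}/\n{a\one_{\tau_i}}_2$. By positivity, the contribution of
this quadruple of tiles is
\[
\lesssim H\prod_i\n{a\one_{\tau_i}}_2
\le H\big(\n{a\one_{\tau_1}}_2^2\n{a\one_{\tau_2}}_2^2+\n{a\one_{\tau_3}}_2^2\n{a\one_{\tau_4}}_2^2\big).
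\]
In the original coordinates, every $(\xi,\xi')$ in $\tau_1\times\tau_2$ or in
$\tau_3\times\tau_4$ satisfies $|\xi_i-\xi_i'|\sim K_i$ for $i=1,2$. Each pair of
points therefore occurs for $O(1)$ choices of scales and tiles, and the total is
$O(H\n a_2^4)$.
\end{proof}

\subsection{The Strichartz estimates}
\begin{lemma}\label{lem:off}
Let $|I|\le T_N(\beta)$, and let all functions below be supported in $N$
consecutive rows.
\begin{enumerate}
\item $\n{\Pi|S_\beta(t)\phi|^2}_{L^2(I\times\T^2)}\lesssim\n\phi_{L^2}^2$.
\item If $|f_n(t,x)|\le G_n(x)$, and $G$ vanishes outside a set
$E\subset\Z\times\T$ with $|E|\le2$, then
$\n{\Pi|\U f|^2}_{L^2(I\times\T^2)}\lesssim\n G^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $H=2/T_N(\beta)\ge\log_2(2N)$. Let $\gamma\in\{\beta,0\}$, let $\phi$ be a
trigonometric polynomial, and view $a=|\widehat\phi|$ as a function on
$\Gamma_\gamma$. Its support is $H$-nondegenerate. For $\gamma=0$ this is clear,
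because $p_1p_2\in\Z$. For $\gamma=\beta$, put $q=|p_2|$. If
$q\n{q\beta}_\Z\le|p_1p_2|<1/H$, the definition of $T_N$ gives $N/q\le H$.

Let $t_I$ be the midpoint of $I$. Majorize $\one_I$ by
$C\check\kappa(H(t-t_I))$ and expand the square. Proposition~\ref{prop:count}
gives
\begin{equation}\label{eq:col}
\begin{aligned}
\n{\Pi|S_\gamma(t)\phi|^2}_{L^2(I\times\T^2)}^2
&\lesssim\frac1H\sum_{k_2\ne0}\sum_l\kappa(B(k,l)/H)F_a(k,l)\\
&\lesssim\n a_2^4+\frac1H\n a_2^2\sup_{\text{columns }c}\n a_{\ell^1(c)}^2 .
\end{aligned}
\end{equation}
The last term accounts for the pairs with $k_1=l_1=0$, by Young's inequality in
each column. By Fatou's lemma, \eqref{eq:col} extends to $\phi\in L^2$.

Take $\gamma=\beta$. If a column contains two lattice points, its spacing $q$
satisfies $q\beta\in\Z$, and so $N/q\le H$. Hence
$\n a_{\ell^1(c)}^2\le(1+H)\n a_2^2$, which proves (1).

For (2), take $\gamma=0$ and $\phi=\sum_nG_n(x)e^{iny}$. The rows of
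$S_0(t)\phi$ are $G_n(x-nt)\ge0$. Thus each row of $|\U f|^2$ is bounded in
modulus by the same row of $|S_0(t)\phi|^2$. Finally, for every $m$,
\[
\sum_n|\widehat{G_n}(m)|\le\n G_{L^1(\Z\times\T)}\le|E|^{1/2}\n G .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:str}]
For $u=S_\beta(t)\phi$ we have
\[
\int|u|^4\,dy=\int\big|\Pi|u|^2\big|^2\,dy+\sum_{n\ne n'}|u_n|^2|u_{n'}|^2+\sum_n|u_n|^4 .
\]
Integrate in $(t,x)$, and use Lemma~\ref{lem:off}(1) and \eqref{eq:trans}.
\end{proof}

\section{Global well-posedness for the cubic NLS}\label{sec:gwp}
\subsection{Multilinear estimates}
For a function $h$ on an interval $I$, let
$\Var h=\sup(\sum_i|h(t_i)-h(t_{i-1})|^2)^{1/2}$, the supremum being over
partitions of $I$.

\begin{definition}
A measurable profile $f$ is \emph{controlled} by $G\in L^2(\Z\times\T)$ on $I$
if $\sup_{t\in I}|f|\le G$ and the following holds outside some set
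$E\subset\Z\times\T$ with $|E|\le1$: the function $t\mapsto f_n(t,x)$ is
right-continuous and $\Var f_n(\cdot,x)\le G_n(x)$.
\end{definition}

Nothing is assumed about oscillation in time on $E$. The property survives
shortening $I$, and multiplying $f$ and $G$ by the same nonnegative function of
$n$.

\begin{lemma}[Bilinear estimate]\label{lem:bil}
Let $f,f'$ be controlled by $G,G'$ on $I$, and suppose that $f'$ is supported in
$|n|\le M$, with $M\ge2$ dyadic. Then $u=\U f$ and $u'=\U f'$ satisfy
\[
\n{\Pi(u\overline{u'})}_{L^2(I\times\T^2)}\lesssim(1+|I|/T_M)^{1/2}\n G\n{G'} .
\]
\end{lemma}
\begin{proof}
Subdividing $I$, we may assume $|I|\le T_M$. By almost orthogonality in $y$, we
may assume that each profile is supported in $M$ consecutive rows. Normalize
$\n G=\n{G'}=1$.

Enlarge $E$ by $\{G>1\}$, so that $|E|\le2$, and write $f=f\one_E+h$. By
Lemma~\ref{lem:off}(2), $\n{\Pi|\U(f\one_E)|^2}_{L^2}\lesssim1$. We claim that
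$\n{\U h}_{L^4}\lesssim1$.

We use the usual stopping-time decomposition, as in \cite{HHK}. The map
$t\mapsto h(t)\in L^2(\Z\times\T)$ is right-continuous, its norm and its
$2$-variation are at most $1$, and $|h|\le1$ pointwise. For $j\ge0$, let $h^j$
be the step function which keeps the last recorded value of $h$, and records a
new one at the infimum of the times at which $h$ is farther than $2^{-j}$ from
it. Then $h^j$ has at most $4^j+1$ steps, and $\n{h-h^j}\le2^{-j}$. With
$h^{-1}=0$, the difference $h^j-h^{j-1}$ has $O(4^j)$ steps. Each of its values
has norm $O(2^{-j})$ and is bounded pointwise by $2$. Theorem~\ref{thm:str},
applied on each step, gives
\[
\n{\U(h^j-h^{j-1})}_{L^4}^4\lesssim4^j2^{-4j}+|I|\,2^{-2j}.
\]
Summing the norms proves the claim.

Thus $u$ is a sum of two functions $v$ with $\n{\Pi|v|^2}_{L^2}\lesssim1$ and
with profiles bounded by $G$. The same holds for $u'$. For two such pieces
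$v,v'$ and fixed $(t,x)$, Lagrange's identity gives
\begin{align*}
\n{\Pi(v\overline{v'})}_{L^2_y}^2
&=\int\Pi|v|^2\,\Pi|v'|^2\,dy+\n v_{L^2_y}^2\n{v'}_{L^2_y}^2-|\langle v,v'\rangle_{L^2_y}|^2\\
&\le\n{\Pi|v|^2}_{L^2_y}\n{\Pi|v'|^2}_{L^2_y}+2\sum_{n\ne n'}|v_n|^2|v'_{n'}|^2 .
\end{align*}
Integrate and use \eqref{eq:trans}.
\end{proof}

Fix $\frac12<\sigma<1$ and a dyadic $N\ge2$, and set
\[
w(n)=\max(1,|n|/N)^\sigma,\qquad \delta=(\sigma-\tfrac12)^2/16\le\tfrac1{64}.
\]
Let $\sum^*$ denote summation over the solutions of $n_1-n_2+n_3-n_4=0$ whose
four entries are not all equal. Define
\[
\Lambda(u^1,u^2,u^3,u^4)=\int_I\int_\T\sum\nolimits^*u^1_{n_1}\overline{u^2_{n_2}}\,u^3_{n_3}\overline{u^4_{n_4}}\,dx\,dt .
\]

\begin{lemma}[Quadrilinear estimate]\label{lem:quad}
Let $|I|\le\delta T_N$, and let the profile of $u^i$ be controlled by $G^i$.
Then, with an absolute constant,
\[
|\Lambda(u^1,u^2,u^3,u^4)|\lesssim\n{wG^1}\n{wG^2}\n{wG^3}\n{w^{-1}G^4} .
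\]
\end{lemma}
\begin{proof}
Split the rows into the blocks $|n|\le N$ (index $0$) and
$2^{j-1}N<|n|\le2^jN$ (index $j\ge1$). Restrict $u^i$ and $G^i$ to the block
$j_i$, and order the indices as $J_1\ge J_2\ge J_3\ge J_4$. The form vanishes
unless $J_1\le J_2+2$.

The terms with $n_1\ne n_2$ add up to
$\int\Pi(u^1\overline{u^2})\,\Pi(u^3\overline{u^4})$. The other terms have
$n_1=n_2\ne n_3=n_4$, and are $O(\prod_i\n{G^i})$ by Cauchy--Schwarz and
\eqref{eq:trans}. Exchanging $u^1$ and $u^3$ if necessary, we can arrange that
the two lowest blocks fall in different products. Lemma~\ref{lem:bil} and
\eqref{eq:T} then bound the restricted form by
\[
C(1+\delta2^{J_3})^{1/2}(1+\delta2^{J_4})^{1/2}\prod_i\n{G^i}.
\]
Inserting the weights produces the factor
$2^{\sigma(j_4-j_1-j_2-j_3)}\lesssim2^{-\sigma(J_3+J_4)}$. We sum over $J_1,J_2$
by Cauchy--Schwarz, and over $J_3,J_4$ using
\[
\sum_{j\ge0}2^{-\sigma j}(1+\delta2^j)^{1/2}\lesssim1+\frac{\sqrt\delta}{\sigma-\frac12}\lesssim1 .\qedhere
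\]
\end{proof}

\subsection{Regularity along the closed null direction}
If $u=\U f$ is a smooth solution of \eqref{eq:NLS}, then
\begin{equation}\label{eq:prof}
i\partial_tf_n=\mu\big(|f_n|^2f_n+g_n\big),\qquad
g_n(t,x)=e^{i\beta n^2t}\sum\nolimits^*_{n_4=n}\big(u_{n_1}\overline{u_{n_2}}u_{n_3}\big)(t,x+nt).
\end{equation}

\begin{proposition}\label{prop:step}
There is an absolute $\ve_0>0$ with the following property. Let $u=\U f$ be a
smooth solution on $I=[t_0,t_1]$, where $|I|\le\delta T_N$ and
$\n{wf(t_0)}\le2\ve_0$. Then
\[
\big\lVert w\sup_{t\in I}|f|\big\rVert\le4\ve_0 .
\]
\end{proposition}
\begin{proof}
Let $E=\{(n,x):\sup_I|f|>1\}$, and define
\[
G=\sup_I|f|\quad\text{on }E,\qquad G=\sup_I|f|+\Var f\quad\text{off }E .
\]
Suppose first that $\n{wG}\le5\ve_0\le1$. Then $|E|\le\n G^2\le1$, so $f$ is
controlled by $G$. We construct a test profile $\psi$, one point $(n,x)$ at a
time.

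On $E$, let $t_*$ be the first time at which $|f|$ attains its maximum, and put
$\psi=2f\one_{[t_0,t_*)}$. The term $|f|^2f$ in \eqref{eq:prof} does not change
$|f|$. Hence
\[
G^2=|f(t_0)|^2+\mu\operatorname{Im}\int_Ig\overline\psi\,dt .
\]

Off $E$, choose a partition $(s_i)$ of $I$ whose increments
$d_i=f(s_i)-f(s_{i-1})$ satisfy $\sum|d_i|^2\ge\frac12(\Var f)^2$. To make the
choice measurable, take the first such partition in an enumeration of those
with rational interior points. Put $\psi=16\sum_id_i\one_{[s_{i-1},s_i)}$. Then
$\sup|\psi|\le16G$ and $\Var\psi\le32G$. Since $G\le|f(t_0)|+2\Var f$ and
$|f|\le1$,
\begin{align*}
G^2&\le2|f(t_0)|^2+16\sum_i|d_i|^2=2|f(t_0)|^2+\operatorname{Re}\int_I\partial_tf\,\overline\psi\,dt\\
&\le2|f(t_0)|^2+16|I|G^2+\mu\operatorname{Im}\int_Ig\overline\psi\,dt .
\end{align*}

The final bound therefore holds at every $(n,x)$, and $\psi$ is controlled by
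$32G$. Multiply by $w^2$ and integrate over $\Z\times\T$. Lemma~\ref{lem:quad}
gives
\[
\n{wG}^2\le8\ve_0^2+\tfrac14\n{wG}^2+|\Lambda(u,u,u,\U(w^2\psi))|
\le8\ve_0^2+\tfrac14\n{wG}^2+C\n{wG}^4 .
\]
If $25C\ve_0^2\le\frac14$, this improves our assumption to $\n{wG}\le4\ve_0$.

To remove the assumption, let the right endpoint of $I$ vary. Both $\sup_I|f|$
and $\Var f$ are continuous and nondecreasing in the endpoint, and $G$ can only
drop when a point enters $E$. Since $E$ is defined by a strict inequality, $G$
is left-continuous and upper semicontinuous from the right. By dominated
convergence, so is $\n{wG}$. This quantity starts at $\n{wf(t_0)}\le2\ve_0$, so
the continuity argument applies.
\end{proof}

\subsection{Amplitude and full regularity}
\begin{proposition}\label{prop:full}
If $\ve_0$ is small enough, the following holds in the setting of
Proposition~\ref{prop:step}. Let $A(t)=\sup_{n,x}|f_n(t,x)|$. Then
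\[
\sup_IA\le C_{\sigma,N}A(t_0),\qquad
\sup_I\n{u(t)}_{H^\sigma}\le C\big(\sigma,N,A(t_0)\big)\n{u(t_0)}_{H^\sigma}.
\]
\end{proposition}
\begin{proof}
Put $b_n=\n{\sup_I|f_n|}_{L^2(\T)}$. By Proposition~\ref{prop:step},
$\n{wb}_{\ell^2}\le4\ve_0$. As $\sigma>\frac12$,
\begin{equation}\label{eq:l1}
\sum_{|n|\ge L}b_n\lesssim_{\sigma,N}(1+L)^{\frac12-\sigma}\qquad(L\ge0).
\end{equation}
Let $I'=[t',t'']\subset I$.

\emph{Amplitude.}
By \eqref{eq:prof}, $|f_n(t,x)|\le A(t')+\int_{I'}|g_n(\cdot,x)|$ for
$t\in I'$. Each term of $g_n$ has modulus $\prod_{i=1}^3|f_{n-j_i}(t,x+j_it)|$,
where $j_1-j_2+j_3=0$ and the $j_i$ are not all zero. The two largest $|j_i|$
are nonzero and within a factor $2$ of each other, and these two indices
determine the third. Apply Cauchy--Schwarz and \eqref{eq:cross} to those two
factors, and bound the third by $A$. This gives
\begin{align*}
\int_{I'}|g_n(t,x)|\,dt
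&\lesssim\sup_{I'}A\sum_{0<|j|\le|j'|\le2|j|}\Big(|I'|+\frac1{|j|}\Big)b_{n-j}b_{n-j'}\\
&\lesssim\big(|I'|\n b_{\ell^1}^2+\n b_{\ell^2}^2\big)\sup_{I'}A ,
\end{align*}
where the last step is Schur's test. For small absolute $\ve_0$ and
$|I'|\le c_{\sigma,N}$, we obtain $\sup_{I'}A\le2A(t')$. Iteration proves the
first bound.

\emph{Differences.}
The function $\rho(t,x)=\sum_n|u_n(t,x)|$ dominates $\sup_y|u|$. We estimate it
along a line $x+nt$. Use the amplitude bound for the row $n$ and for the rows of
index less than $L$ in modulus. Use \eqref{eq:cross} and \eqref{eq:l1} for the
others. Uniformly in $(n,x)$,
\[
\n{\rho(t,x+nt)}_{L^2_t(I')}\le2L|I'|^{1/2}\sup_IA+C_{\sigma,N}L^{\frac12-\sigma}
\qquad(L\in\mathbb N).
\]
Fix $h=(h_1,h_2)\in\T^2$, and set $V=1+2\rho(t,x)^2+2\rho(t,x+h_1)^2$. Choose $L$
large and then $|I'|$ small, depending only on $\sigma$, $N$ and $A(t_0)$, so
that
\begin{equation}\label{eq:V}
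\sup_{n,x}\int_{I'}V(t,x+nt)\,dt\le\tfrac12 .
\end{equation}

The difference $v=u(t,\cdot+h)-u=\U\varphi$ solves the linear equation with a
source $z$ satisfying $|z|\le V|v|$. Let $\Phi=\sup_{I'}|\varphi|$. Since
$|\partial_t\varphi_n(t,x)|=|z_n(t,x+nt)|$, Cauchy--Schwarz and \eqref{eq:V} give
\[
\Phi_n(x)\le|\varphi_n(t',x)|+\Big(\frac12\int_{I'}\frac{|z_n|^2}V(t,x+nt)\,dt\Big)^{1/2}.
\]
As $V$ does not depend on $y$, Parseval's identity and \eqref{eq:V} give
\[
\sum_n\int_{I'}\int_\T\frac{|z_n|^2}V\,dx\,dt\le\sum_n\int_{I'}\int_\T V|v_n|^2\,dx\,dt\le\tfrac12\n\Phi^2 .
\]
Hence $\n\Phi\le2\n{v(t')}_{L^2}$. Iterating,
\[
\sup_{t\in I}\n{u(t,\cdot+h)-u(t)}_{L^2}\le C\big(\sigma,N,A(t_0)\big)\n{u(t_0,\cdot+h)-u(t_0)}_{L^2}.
\]
Square this and integrate against $|h|^{-2-2\sigma}\,dh$. With mass
conservation, this is the second bound.
\end{proof}

\subsection{Proof of the main theorems}
\begin{proof}[Proof of Theorem~\ref{thm:life}]
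By conjugation it suffices to treat $t\ge0$. Let $u_0$ be smooth at first. Put
$N_i=16^iN_0$, and let $I_0,I_1,\dots$ be consecutive intervals, starting at
$0$, of lengths $\delta T_{N_i}$. Since $T_N$ is nonincreasing,
\[
\sum_i|I_i|\ge\frac\delta4\sum_{N\ge N_0}T_N=\mathcal T .
\]
Suppose that \eqref{eq:data} holds at the left endpoint of $I_i$, with $N_i$ in
place of $N_0$. Then Proposition~\ref{prop:step} applies with $N=N_i$. As long as
the solution exists in $I_i$, it gives
\[
\n{|D_y|^\sigma u(t)}_{L^2}\le4\ve_0N_i^\sigma\le\ve_0N_{i+1}^\sigma .
\]
Moreover $A\lesssim_\sigma\n u_{H^\sigma}$, by Sobolev embedding in each row.
Proposition~\ref{prop:full} therefore bounds $\n u_{H^\sigma}$ on $I_i$ in terms
of $\sigma$, $N_i$ and its value at the left endpoint. By
Subsection~\ref{sec:local}, the solution remains smooth throughout $I_i$. Mass is
conserved, so \eqref{eq:data} holds at the right endpoint with $N_{i+1}$, and
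the induction continues.

For general $u_0\in H^s$, the Fourier truncations of $u_0$ satisfy
\eqref{eq:data} and are bounded in $H^\sigma$. Their solutions thus obey uniform
$H^\sigma$ bounds on compact subintervals of $[0,\mathcal T)$. The local theory
lets us pass to the limit and propagates the $H^s$ norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gwp}]
Take $\sigma=\min(s,\frac34)$. On an $H^s$-bounded set of data with
$\n{u_0}_{L^2}\le\ve_0$, condition \eqref{eq:data} holds with a common $N_0$.
Admissibility gives $\mathcal T=\infty$. The remaining assertions follow from
the uniform bounds and the local theory.
\end{proof}

\appendix
\section{Bounds for the Gaussian weights}\label{app}
We keep the notation of the proof of Proposition~\ref{prop:local}.

\begin{lemma}\label{lem:weight}
Let $r/2\le r'\le r$. Suppose that $m(k,l)\ge0$ satisfies
$\sum_{|k|,|l|\le\varrho r}mF_b\le\varrho M\n b_2^4$ for all $\varrho\ge1$ and
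all $b\ge0$ supported in $\supp a$. Then \eqref{eq:env} holds.
\end{lemma}
\begin{proof}
The weight $W$ is invariant under dilations of the plane, so we may take $r=1$.
For $\theta\in\supp\chi$ we then have $P(z)\sim|z|^2$ and
$|\partial_\theta g(z)|\lesssim(1+|z|^2)g(z)$. Put
\[
D=\nu*g,\qquad \widetilde D=\nu*e^{-|\cdot|}.
\]
Then $D\lesssim\widetilde D$. Since $(1+|z|^2)^2g(z)\lesssim e^{-|z|}$,
Cauchy--Schwarz gives $|\partial_\theta D|\lesssim(D\widetilde D)^{1/2}$.

Tile the plane by unit squares $\tau$, and put
$\widetilde\nu(\tau)=\sup_\tau\widetilde D$. Then
$\sum_\tau\widetilde\nu(\tau)\lesssim1$. Let $Q$ have vertices
$\xi^1,\dots,\xi^4\in\supp a$, with $\xi^i\in\tau_i$. For each $i$,
\[
D(z)\gtrsim\nu(\tau_i)\,g(z-\xi^i)\,e^{-C|z-\xi^i|},\qquad
\widetilde D(z)\le\widetilde\nu(\tau_i)\,e^{|z-\xi^i|}.
\]
Write $Z=\prod_ig(z-\xi^i)^{1/2}$, and take geometric means over $i$ in these
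two bounds. We obtain
\begin{align*}
\frac ZD+\Big|\partial_\theta\frac ZD\Big|
&\lesssim\Big(1+\sum_i|z-\xi^i|^2\Big)\frac{Z\widetilde D^{1/2}}{D^{3/2}}\\
&\lesssim Z^{1/4}e^{C\sum_i|z-\xi^i|}\prod_i\widetilde\nu(\tau_i)^{1/8}\nu(\tau_i)^{-3/8}.
\end{align*}
The factor $Z^{1/4}$ is still Gaussian, so we can integrate in $z$. Define
$b=\widetilde\nu(\tau)^{1/8}\nu(\tau)^{-3/8}a$ on each square with
$\nu(\tau)>0$, and $b=0$ elsewhere. Then
\begin{equation}\label{eq:b}
a(Q)\sup_\theta(W+|\partial_\theta W|)\lesssim e^{-c(|k|^2+|l|^2)}b(Q),
\end{equation}
and
\[
\sum_\tau\n{b\one_\tau}_2^4=\sum_\tau\big(\nu(\tau)\widetilde\nu(\tau)\big)^{1/2}\lesssim1 .
\]
A parallelogram with $|k|,|l|\le\varrho$ and first vertex in $\tau$ lies in the
union $\tau_\varrho$ of the $O(\varrho^2)$ squares within distance $2\varrho$ of
$\tau$. The hypothesis and Cauchy--Schwarz give
\[
\sum_{|k|,|l|\le\varrho}mF_b\le\varrho M\sum_\tau\n{b\one_{\tau_\varrho}}_2^4\lesssim\varrho^5M .
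\]
Combine this with \eqref{eq:b} and sum over dyadic $\varrho\ge1$.
\end{proof}

\end{document}
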